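\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\nm}{{\lVert\cdot\rVert}}
\newcommand{\R}{\mathbb R}
\renewcommand{\epsilon}{\varepsilon}

\title{Unit distances in arbitrary norms without dimension theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greilhuber, Schildkraut, and Tidor showed that in every normed space of dimension $d\geq 2$, some $n$ points determine at least $(\tfrac d2-o(1))n\log_2n$ unit distances. We give a short elementary proof. Where the original argument invokes the Hurewicz dimension lowering theorem, we maximize a linear functional over an intersection of $d$ balls.
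\end{abstract}

\maketitle

\section{Introduction}
How often can the distance 1 occur among $n$ points in the Euclidean plane? Erd\H{o}s raised this question in 1946 and obtained $n^{1+c/\log\log n}$ occurrences from a square grid \cite{Erd46}. His conjecture that the answer is $n^{1+o(1)}$ was disproved in 2026 by OpenAI (see \cite{ABG26}), and Sawin \cite{Saw26} showed that the answer exceeds $n^{1.014}$ for infinitely many $n$. The classical upper bound of Spencer, Szemer\'edi, and Trotter is $O(n^{4/3})$ \cite{SST84}; a recent preprint announces a smaller exponent \cite{OAI26}.

The question makes sense for any norm $\nm$ on $\R^d$. Let $U_\nm(n)$ be the largest number of unordered pairs $\{x,y\}$ with $\|x-y\|=1$ in an $n$-element subset of $\R^d$. Matou\v{s}ek \cite{Mat11} discovered that $U_\nm(n)=O(n\log n\log\log n)$ for all planar norms outside a meagre set. Alon, Buci\'c, and Sauermann then found the typical order of magnitude in every dimension.

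\begin{thm}[{\cite[Theorems 1.1 and 1.2]{ABS25}}]
Fix $d\geq2$. All norms on $\R^d$ outside a meagre set satisfy $U_\nm(n)\leq\frac d2n\log_2n$, and all norms on $\R^d$ satisfy $U_\nm(n)\geq(\frac{d-1}2-o(1))n\log_2n$.
\end{thm}

The gap between the two constants was closed by Greilhuber, Schildkraut, and Tidor \cite[Theorem 1.4]{GST24}, who proved that $U_\nm(n)\geq(\frac d2-o(1))n\log_2n$ for every norm. We reprove their theorem in the following explicit form. As in their proof, the error term does not depend on the norm.

\begin{thm}
\label{thm:main}
Let $d\geq2$ and $n\geq 2$. Every norm $\nm$ on $\R^d$ satisfies
\[U_\nm(n)\geq\frac d2\,n\bigl(\log_2n-(4d+1)\log_2\log_2n-3\bigr).\]
\end{thm}

The lower bounds in \cite{ABS25} and \cite{GST24} both rest on topological dimension theory. The proof below needs only compactness and the existence of supporting hyperplanes. In particular, it uses no fixed point theorem or mapping degree. We do not treat the second result of \cite{GST24}, on complete bipartite unit distance graphs in typical norms.

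\subsection*{Notation}
The set $\{1,\ldots,n\}$ is denoted by $[n]$. Sums of subsets of $\R^d$ are Minkowski sums, and $I\cdot w$ stands for $\{aw:a\in I\}$ when $I\subset\R$ and $w\in\R^d$.

\section{Warm-up: the plane}
This section is motivation and is not used in the proof. Let $B$ be the unit ball of a strictly convex norm on $\R^2$, and let $u_1\neq u_2$ be unit vectors. For $0<t<1$, the translates $B-tu_1$ and $B-tu_2$ overlap in a lens. If $p$ is a corner of the lens, then $p+tu_1$ and $p+tu_2$ are both unit vectors.

Let $t$ run through an arithmetic progression $t_1,\ldots,t_m$, and call the corresponding corners $p_1,\ldots,p_m$. There is a generalized arithmetic progression $Q$, of size polynomial in $m$, which is almost invariant under translation by each of the vectors $t_ju_i$. In the set
\[S=Q+\{0,p_1\}+\cdots+\{0,p_m\},\]
each of the $2m$ unit vectors $p_j+t_ju_i$ then occurs as a difference at least $(\frac12-o(1))|S|$ times. Since $\log_2|S|\leq(1+o(1))m$, this gives $(1-o(1))|S|\log_2|S|$ unit distances.

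In dimension $d$ we need a point $p$ on the boundaries of $d$ translates $B-tu_i$ at once. The corner of a lens can be found by maximizing a suitable linear functional, and this description survives in higher dimensions. We will choose the $u_i$ and the functional so that dropping any one of the $d$ translates increases the maximum over their intersection. Convexity then forces a maximizer onto all $d$ boundaries.

The shape of the construction is due to Greilhuber, Schildkraut, and Tidor \cite{GST24}, who built on the Minkowski sums of \cite{ABS25}. From them we take the inscribed homothetic simplices with ratios in arithmetic progression, the form of $S$, the idea of tolerating coincidences in $S$, and the use of three collinear points to tell the unit vectors apart. Our contribution is the way of finding the simplices. In \cite{GST24} one fixes edge directions, studies chord lengths and shadow boundaries, and applies Hurewicz's theorem. Here Lemmas~\ref{lem:smooth} and~\ref{lem:inscribe} take the place of all these steps. For smooth hypersurfaces, inscribed homothetic simplices were obtained topologically by Gromov \cite{Gro69}. Normals at smooth points also play a similar role in Boltyanski's work on the Helly dimension of a convex body (see \cite{BMS97}). The rest of the proof is shortened by standard devices: a union bound for almost invariant sets, and copies of a single set where \cite{GST24} uses a nested family.

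\section{Preliminaries}
From now on, fix $d\geq2$ and a norm $\nm$ on $\R^d$. Let $B=\{x:\|x\|\leq1\}$, so that $\partial B$ is the set of unit vectors. We use two basic facts about convexity.

First, every unit vector $u$ has a \emph{supporting functional}: a linear map $f\colon\R^d\to\R$ with $f(u)=1$ and $f(x)\leq\|x\|$ for all $x$.

Second, call the norm \emph{strictly convex} if $\partial B$ contains no segment with distinct endpoints. In that case no three distinct unit vectors are collinear, because a convex function on a line that equals 1 at three points equals 1 between them.

\section{The construction in all dimensions}
We start by locating $d$ smooth points of $\partial B$ with independent normals. As usual, smooth points can be found by touching $\partial B$ from the inside with a Euclidean ball.

\begin{lemma}
\label{lem:smooth}
There are unit vectors $u_1,\ldots,u_d$ with linearly independent supporting functionals $f_1,\ldots,f_d$ such that, whenever $f_i(v)<0$, we have $u_i+\epsilon v\in B$ for all sufficiently small $\epsilon>0$.
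\end{lemma}

\begin{proof}
Fix a closed Euclidean ball $D$ of positive radius in the interior of $B$. Suppose that $i\leq d$ and that $f_1,\ldots,f_{i-1}$ have been chosen, and take $z\neq0$ on which they all vanish. Let $s$ be the largest number with $D+sz\subseteq B$. By maximality, $D+sz$ contains a point $u_i\in\partial B$. Let $f_i$ be a supporting functional of $u_i$.

Since $u_i-sz\in D$, we have $f_i(u_i-sz)<1=f_i(u_i)$. Hence $f_i(z)\neq0$, and $f_i$ is not in the span of $f_1,\ldots,f_{i-1}$. Moreover, $f_i\leq1$ on the Euclidean ball $D+sz$, so $\{f_i=1\}$ is the tangent hyperplane of this ball at $u_i$. Thus any $v$ with $f_i(v)<0$ points from $u_i$ into $D+sz\subseteq B$.
\end{proof}

The next lemma is the heart of the proof. It says that every slightly shrunken copy of $\{u_1,\ldots,u_d\}$ can be translated back onto the unit sphere.

\begin{lemma}
\label{lem:inscribe}
There are distinct unit vectors $u_1,\ldots,u_d$ and a number $\tau\in(0,1)$ such that, for every $t\in(\tau,1)$, some $p\in\R^d$ satisfies
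\[\|p+tu_1\|=\cdots=\|p+tu_d\|=1.\]
\end{lemma}

\begin{proof}
Take $u_i$ and $f_i$ from Lemma~\ref{lem:smooth}, and put $f=f_1+\cdots+f_d$. By linear independence, for each $k\in[d]$ there is a vector $v_k$ with $f_k(v_k)=d$ and $f_i(v_k)=-1$ for all $i\neq k$. Then $f(v_k)=1$, and we can fix $\epsilon>0$ such that
\begin{equation}
\label{eq:inward}
\|u_i+\epsilon v_k\|\leq1\qquad\text{whenever }i\neq k.
\end{equation}
On the other hand, $\|u_k+\epsilon v_k\|\geq f_k(u_k+\epsilon v_k)>1$, so the $u_i$ are distinct.

Set $\tau=d/(d+\epsilon)$ and let $t\in(\tau,1)$. The set
\[K=\{x\in\R^d:\|x+tu_i\|\leq1\text{ for all }i\in[d]\}\]
is compact and contains $0$. Let $p$ maximize $f$ on $K$. For each $i$ we have $f_i(p)+t\leq\|p+tu_i\|\leq1$, and therefore
\[f(p)\leq d(1-t)<t\epsilon.\]

Suppose that $\|p+tu_k\|<1$ for some $k$. The point $y=t\epsilon v_k$ has $f(y)=t\epsilon>f(p)$, and by \eqref{eq:inward} it satisfies $\|y+tu_i\|\leq1$ for all $i\neq k$. Move $p$ a short distance toward $y$. The $k$th constraint of $K$ still holds because it was strict, and the others hold by convexity. But $f$ has increased, contradicting the choice of $p$.
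\end{proof}

For the count we need to know that a union of long progressions is almost invariant under a few steps along them.

\begin{lemma}
\label{lem:walk}
Let $X\subset\R^d$ be finite, and let $w_1,\ldots,w_r$ be nonzero vectors, not necessarily distinct. Suppose that for each $k\in[r]$, the set $X$ is a union of $L$-term arithmetic progressions with difference $w_k$. Then $x+w_1+\cdots+w_r\in X$ for all but at most $r|X|/L$ points $x\in X$.
\end{lemma}

\begin{proof}
The maximal progressions in $X$ with difference $w_k$ partition $X$, and each has at least $L$ terms. So the set $E_k$ of their last terms has size at most $|X|/L$. If the walk from $x\in X$ with steps $w_1,\ldots,w_r$ first leaves $X$ at step $k$, then $x+w_1+\cdots+w_{k-1}\in E_k$. For each $k$, this happens for at most $|X|/L$ points $x$.
\end{proof}

We can now build a set whose average degree is about $dm$ and whose size is at most $2^{m+o(m)}$.

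\begin{prop}
\label{prop:block}
For every integer $m\geq3$, there is a nonempty set $S\subset\R^d$ with $|S|\leq2^mm^{4d}$ that determines at least $\frac d2(m-1)|S|$ unit distances.
\end{prop}

\begin{proof}
Suppose first that $\partial B$ contains a segment $[x-y,x+y]$ with $y\neq0$. Here the familiar complete bipartite example suffices. If $A$ consists of $dm$ points of the segment $[0,y]$, then every point of $A$ is at distance 1 from every point of $A+x$. So $S=A\cup(A+x)$ has $2dm$ points and at least $(dm)^2=\frac d2m|S|$ unit distances.

Now let the norm be strictly convex. Take $u_1,\ldots,u_d$ and $\tau$ from Lemma~\ref{lem:inscribe}, put $\lambda=(1-\tau)/(m+1)$, and let $t_j=1-j\lambda\in(\tau,1)$ for $j\in[m]$. The lemma provides $p_1,\ldots,p_m$ such that all of
\[q_{ij}=p_j+t_ju_i\qquad(i\in[d],\ j\in[m])\]
are unit vectors.

We check that the $2dm$ vectors $\pm q_{ij}$ are distinct. Suppose that $q_{ij}=\sigma q_{i'j'}$ with $\sigma=\pm1$ and $(i,j)\neq(i',j')$.
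\begin{enumerate}
\item If $j=j'$, then $\|q_{ij}-q_{i'j}\|$ is 0 or 2. But it equals $t_j\|u_i-u_{i'}\|$, which lies strictly between 0 and 2.
\item If $j\neq j'$, choose distinct $a,b\in[d]$ with $i,i'\in\{a,b\}$. The segments $[q_{aj},q_{bj}]$ and $[\sigma q_{aj'},\sigma q_{bj'}]$ share an endpoint and are both parallel to $u_a-u_b$. Their lengths $t_j\|u_a-u_b\|$ and $t_{j'}\|u_a-u_b\|$ are positive and different. So their endpoints are three distinct collinear unit vectors, which strict convexity forbids.
\end{enumerate}

With $I=\{0,1,\ldots,m^2-1\}$, define
\[S=\sum_{i=1}^d\bigl(I\cdot u_i+I\cdot(-\lambda u_i)\bigr)+\sum_{j=1}^m\{0,p_j\}.\]
Then $|S|\leq2^mm^{4d}$. Fix $i$ and $j$, and let $X$ be the same sum with the summand $\{0,p_j\}$ omitted. Since $S=X\cup(X+p_j)$, we have $|X|\geq|S|/2$. Apply Lemma~\ref{lem:walk} to $X$ with $L=m^2$, one step equal to $u_i$, and $j$ steps equal to $-\lambda u_i$. It shows that at least
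\[\Bigl(1-\frac{j+1}{m^2}\Bigr)\frac{|S|}2\]
points $x\in X$ satisfy $x+t_ju_i\in X$. For each of them, both $x$ and $x+q_{ij}=(x+t_ju_i)+p_j$ lie in $S$.

Because the vectors $\pm q_{ij}$ are distinct, the pair $\{x,x+q_{ij}\}$ determines $i$, $j$, and $x$. The number of unit distances in $S$ is therefore at least
\[\frac{d|S|}2\sum_{j=1}^m\Bigl(1-\frac{j+1}{m^2}\Bigr)=\frac{d|S|}2\Bigl(m-\frac{m+3}{2m}\Bigr)\geq\frac d2(m-1)|S|.\qedhere\]
\end{proof}

To reach exactly $n$ points, we use many copies of one such set.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\lfloor\log_2n-(4d+1)\log_2\log_2n\rfloor$. It suffices to show that $U_\nm(n)\geq\frac d2(m-2)n$, and we may assume $m\geq3$. Since $m\leq\log_2n$, the set $S$ from Proposition~\ref{prop:block} satisfies
\[|S|\leq2^mm^{4d}\leq\frac n{\log_2n}\leq\frac nm.\]
Take $\lfloor n/|S|\rfloor$ pairwise disjoint translates of $S$, and add arbitrary further points until there are $n$. The translates contain at least $n-|S|\geq(1-1/m)n$ points, so
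\[U_\nm(n)\geq\frac d2(m-1)\Bigl(1-\frac1m\Bigr)n\geq\frac d2(m-2)n.\qedhere\]
\end{proof}

\begin{rem}
The proof gives no bound on how close $\tau$ is to 1, and needs none. The value of $\tau$ only determines the scale $\lambda$, which enters neither the bound on $|S|$ nor the count of unit distances. This is why Theorem~\ref{thm:main} is uniform over all norms.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABG26}
N.~Alon, T.~F. Bloom, W.~T. Gowers, D.~Litt, W.~Sawin, A.~Shankar, J.~Tsimerman, V.~Wang, and M.~M. Wood, \emph{Remarks on the disproof of the unit distance conjecture}, arXiv:2605.20695 (2026).

\bibitem{ABS25}
N.~Alon, M.~Buci\'c, and L.~Sauermann, \emph{Unit and distinct distances in typical norms}, Geom. Funct. Anal. \textbf{35} (2025), 1--42.

\bibitem{BMS97}
V.~Boltyanski, H.~Martini, and P.~S. Soltan, \emph{Excursions into combinatorial geometry}, Springer, Berlin, 1997.

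\bibitem{Erd46}
P.~Erd\H{o}s, \emph{On sets of distances of $n$ points}, Amer. Math. Monthly \textbf{53} (1946), 248--250.

\bibitem{GST24}
J.~Greilhuber, C.~Schildkraut, and J.~Tidor, \emph{More unit distances in arbitrary norms}, arXiv:2410.07557 (2024).

\bibitem{Gro69}
M.~L. Gromov, \emph{On simplexes inscribed in a hypersurface}, Math. Notes \textbf{5} (1969), 52--56.

\bibitem{Mat11}
J.~Matou\v{s}ek, \emph{The number of unit distances is almost linear for most norms}, Adv. Math. \textbf{226} (2011), 2618--2628.

\bibitem{OAI26}
OpenAI, \emph{A power saving for planar unit distances}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{Saw26}
W.~Sawin, \emph{An explicit lower bound for the unit distance problem}, arXiv:2605.20579 (2026).

\bibitem{SST84}
J.~Spencer, E.~Szemer\'edi, and W.~T. Trotter, \emph{Unit distances in the Euclidean plane}, Graph theory and combinatorics, Academic Press, London, 1984, pp.~293--303.

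\end{thebibliography}

\end{document}
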